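\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Best Scale of an Analytic Kernel via Leave-One-Out Cross Validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accuracy of interpolation by Gaussians, multiquadrics and inverse multiquadrics depends on a shape parameter, which is usually chosen by minimizing the leave-one-out errors (Rippa's rule). In this paper we prove that this rule attains the best exponential rate of convergence that any choice of the parameter can give. We consider an analytic function on a convex body in $\RR^d$, $d\ge2$, sampled at $N$ random sites. With high probability the leave-one-out score and the true uniform error agree up to a factor $\exp(o(N^{1/d}))$ and a superexponentially small remainder, simultaneously on a whole interval of shape parameters. The function need not belong to any of the native spaces, and the interpolants need not be stable or even convergent. The proof rests on an exchange inequality for leave-one-out errors, combined with polynomial multiplier estimates for the power function. The simplest case of the exchange inequality also gives a finite-sample guarantee for every conditionally positive definite kernel and every function. Examples show that this general guarantee is sharp.
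\end{abstract}

\section{Introduction}

Kernel interpolation is a standard tool in scattered data fitting, statistics, machine learning and meshfree computation, see e.g.\ \cite{Buh03,Fas07,Wah90,Wen05}. One is given the values of an unknown function $f$ at a set $X$ of sites, and has to commit to a basic function $\Phi$ and to a scaling $\Phi(\eps\,\cdot)$ before an interpolant can be formed. Fasshauer and Ye \cite{FY11} showed how this scale enters the function space. The native spaces of Green kernels and of Gaussians are generalized Sobolev spaces, and the scale fixes the weights of the derivatives in the norm. One of their motives was to find the optimal scale for a given set of data, a problem which they left open. The choice matters most for analytic kernels, where the error can change by many orders of magnitude with $\eps$ \cite{FZ07,FoZu07,Rip99}. Two questions arise: \emph{Can the best scale be recognized from the data, and does the rule that is used in practice recognize it?}

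That rule is leave-one-out cross validation, proposed by Rippa \cite{Rip99} for multiquadrics, inverse multiquadrics and Gaussians and developed further in \cite{FZ07}. Its support in this setting has been mainly experimental. The classical optimality theory \cite{Li87,Wah90} concerns noisy data. For exact data, Bos and Polato \cite{BP17} work out a univariate example, and \cite{Kar23,NKKM23} study cross validation estimates of the smoothness of Mat\'ern kernels and of the amplitude of the Brownian kernel. Larsson and Schaback \cite{LS24} investigate the effect of scaling in general. Wenzel and Santin \cite{WS26} characterize asymptotically optimal shape parameters for kernels of finite smoothness. Distribution-free guarantees for the plain leave-one-out method, such as those in \cite{ALS24,BCRT21}, assume that removing a site hardly changes the prediction. This cannot be assumed for analytic kernels, which behave like polynomial interpolation of high degree. We know of no earlier optimality theorem for Rippa's rule with any of the three kernels for which it was proposed.

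We will answer both questions affirmatively at the level of exponential rates. Let $f$ be analytic on a convex body in $\RR^d$, $d\ge2$, let the $N$ sites be drawn at random, and put $n:=N^{1/d}$. Let $\Err(\eps)$ be the uniform error of the interpolant with shape parameter $\eps$, and let $\hat\eps$ be the parameter chosen by Rippa's rule from an interval. Our main result, Theorem~\ref{t:main}, says that with probability $1-O(N^{-2})$
\begin{equation}\label{e:intro}
\Err(\hat\eps)\le e^{n^{0.99}}\min_{\eps}\Err(\eps)+e^{-n^{1.01}}.
\end{equation}
The minimum runs over the same interval and is taken with full knowledge of $f$ and $X$. The errors of analytic kernels are measured on the scales $e^{-cn}$ and $e^{-cn\log n}$. Hence \eqref{e:intro} shows that the rule attains the optimal rate \emph{including the constant in the exponent}. The statement is asymptotic, and we have not tried to optimize the numbers $0.99$ and $1.01$.

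In this article $\pi_k$ denotes the real polynomials of degree at most $k$ on $\RR^d$, with $\pi_{-1}:=\{0\}$, and $\norm{\cdot}_\infty$ is the maximum norm on the domain $\Omega$. A set is \emph{$q$-separated} if its points have mutual distances at least $q$. For a finitely supported measure $\lambda=\sum_j\lambda_j\delta_{x_j}$ we write $\lambda(g):=\sum_j\lambda_jg(x_j)$ and $|\lambda|_1:=\sum_j|\lambda_j|$. We omit the braces around single points in unions and differences of sets.

Section~\ref{s:tools} collects the tools that we need. Lemma~\ref{l:exchange} shows that two overlapping sets of sites cannot both have small leave-one-out errors and predict each other badly. This alone gives Theorem~\ref{t:general}, which holds for all kernels, including the Green kernels of \cite{FY11}. It covers only $o(N)$ candidates, and Example~\ref{x:many} shows that this cannot be improved in general. To reach a continuum we exchange many sites at once, which is made possible by the multiplier estimate of Lemma~\ref{l:mult}. Propositions~\ref{p:upper} and~\ref{p:lower} then bound the true error from above and below by the leave-one-out errors. Our way of turning deterministic inequalities into probabilities by symmetry is borrowed from the analysis of the jackknife+ \cite{BCRT21} and of sample compression \cite{FW95}.

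\section{Background and Motivation}\label{s:background}

Let $K$ be a symmetric kernel on $\Omega\subset\RR^d$ and let $m\in\mathbb N_0$. We call a finitely supported real measure on $\Omega$ \emph{admissible} if it annihilates $\pi_{m-1}$. The kernel is \emph{conditionally positive definite of order $m$} if
\[
\langle\lambda,\nu\rangle:=\sum_{i,j}\lambda_i\nu_jK(x_i,x_j)
\]
is an inner product on the admissible measures. Its norm is denoted by $\norm{\cdot}$.

For a finite $\pi_{m-1}$-unisolvent set $X\subset\Omega$ and a function $f:\Omega\to\RR$, there is a unique interpolant
\[
s_X=\sum_{u\in X}c_uK(\cdot,u)+g,\qquad g\in\pi_{m-1},\qquad c:=\sum_{u\in X}c_u\delta_u\ \text{ admissible},
\]
which agrees with $f$ on $X$ \cite[Chapter~8]{Wen05}. We write $r_X:=f-s_X$. If $X$ has $N$ points and stays unisolvent when one is removed, then its \emph{leave-one-out errors} and \emph{scores} are
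\[
e_u:=r_{X\setminus u}(u),\qquad
\CV_p:=\Big(\frac1N\sum_{u\in X}|e_u|^p\Big)^{1/p},\qquad \CV_\infty:=\max_{u\in X}|e_u|.
\]
Clearly $\CV_p\le\CV_\infty\le N\,\CV_p$ for $1\le p\le\infty$. All of the $e_u$ can be computed from one matrix inversion \cite{Dub83,Rip99}. \emph{Rippa's rule} selects, from a family of kernels, one that minimizes $\CV_p$.

\begin{example}\label{x:fixed}
Fix $X$ and a positive definite kernel $K$. If $f$ is a nonzero polynomial that vanishes on $X$, then all scores are zero although the error is not. If $f=K(\cdot,u)$ with $u\in X$, then the error is zero although $e_u\ne0$.

Thus neither the score nor the error can bound the other for all pairs $(f,X)$, even for analytic $f$. The sites have to be chosen independently of the function in some sense. We ensure this by drawing them at random, while $f$ remains a fixed function.
\end{example}

\section{Error Functionals and Polynomial Inequalities}\label{s:tools}

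\subsection{Error Functionals and Power Functions}

The material of this subsection is standard, see \cite[Chapter~11]{Wen05}. Let $Y$ be unisolvent, let $\chi^Y_y$, $y\in Y$, be the Lagrange functions of interpolation on $Y$, and let $x\notin Y$. The \emph{error functional} and the \emph{power function} are
\[
\lambda_{Y,x}:=\delta_x-\sum_{y\in Y}\chi_y^Y(x)\delta_y,\qquad P_Y(x):=\norm{\lambda_{Y,x}}>0,
\]
so that $r_Y(x)=\lambda_{Y,x}(f)$. Among all admissible measures of the form $\delta_x-\sum_{y\in Y}a_y\delta_y$, the measure $\lambda_{Y,x}$ has the least norm. It is also the only one that is orthogonal to every admissible measure on $Y$. In particular $P_Y(x)$ does not increase when $Y$ is enlarged.

\begin{lemma}\label{l:basic}
Let $Y\subset X$ be finite, let $Y$ be unisolvent, and put $V:=X\setminus Y$.
\begin{enumerate}
\item[(a)] If $x,u\notin Y$ are distinct and $\beta:=\langle\lambda_{Y,x},\lambda_{Y,u}\rangle/P_Y(u)^2$, then
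\[
r_{Y\cup u}(x)=r_Y(x)-\beta r_Y(u),\qquad P_{Y\cup u}(x)^2=P_Y(x)^2-\beta^2P_Y(u)^2 .
\]
\item[(b)] If $v\in V$ and $e_u$ are the leave-one-out errors of $X$, then
\[
|r_Y(v)|\le\sum_{u\in V}\frac{P_Y(v)P_Y(u)}{P_{X\setminus u}(u)^2}\,|e_u|.
\]
\item[(c)] If $x\notin X$, then
\[
|r_X(x)|\le|r_Y(x)|+\sum_{v\in V}\frac{P_X(x)}{P_{(X\cup x)\setminus v}(v)}\,|r_Y(v)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $\lambda_{Y,x}-\beta\lambda_{Y,u}$ is orthogonal to all admissible measures on $Y\cup u$. Hence it equals $\lambda_{Y\cup u,x}$.

(b) Let $c$ be the coefficient measure of $s_X$. Then $c-\sum_{u\in V}c_u\lambda_{Y,u}$ is an admissible measure on $Y$, so
\[
r_Y(v)=\lambda_{Y,v}(s_X)=\langle\lambda_{Y,v},c\rangle=\sum_{u\in V}c_u\langle\lambda_{Y,v},\lambda_{Y,u}\rangle.
\]
The case $V=\{u\}$ is Rippa's formula $e_u=c_uP_{X\setminus u}(u)^2$. We insert it and apply the Cauchy--Schwarz inequality.

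(c) The function $s_X-s_Y$ is the interpolant of $r_Y$ on $X$. Thus $r_X(x)=r_Y(x)-\sum_{v\in V}\chi_v^X(x)r_Y(v)$. With $W:=(X\cup x)\setminus v$, the measure $\lambda_{X,x}+\chi_v^X(x)\lambda_{W,v}$ is admissible and supported on $W$. Hence $\langle\lambda_{X,x},\lambda_{W,v}\rangle=-\chi_v^X(x)P_W(v)^2$, which gives $|\chi^X_v(x)|\le P_X(x)/P_W(v)$.
\end{proof}

\subsection{Polynomial Inequalities}

We use four classical results. Here $|S|$ is the Lebesgue measure of $S$, and $T_k$ is the Chebyshev polynomial.

\begin{enumerate}
\item[(P1)] (Kellogg \cite{Kel28}.) If $g\in\pi_k$ and $B$ is a ball of radius $\rho$, then every directional derivative of $g$ is bounded on $B$ by $k^2\rho^{-1}\sup_B|g|$. This extends to complex coefficients by taking real parts of $e^{i\phi}g$. For $k\ge1$ it implies that $|g|\ge\frac12\sup_B|g|$ on a fraction at least $(4k^2)^{-d}$ of $B$, so that $\sup_B|g|^2\le4(4k^2)^d|B|^{-1}\int_B|g|^2$.
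\item[(P2)] (Remez, see \cite[Theorem~5.1.1]{BE95}.) If a real univariate polynomial of degree $k$ is bounded by $1$ on a fraction $1-\sigma$ of an interval, then it is bounded by $T_k(\frac{1+\sigma}{1-\sigma})$ on the whole interval. For $\sigma\le\frac14$ this is at most $e^{3k\sqrt\sigma}$.
\item[(P3)] (Brudnyi and Ganzburg \cite{BG73}.) If $\Omega\subset\RR^d$ is a convex body, $S\subset\Omega$ has positive measure and $g\in\pi_k$, then $\sup_\Omega|g|\le(4d|\Omega|/|S|)^k\sup_S|g|$.
\item[(P4)] (Milnor \cite[Theorem~3]{Mil64}.) A subset of $\RR^2$ defined by inequalities $g_i\ge0$, where the degrees of the polynomials $g_i$ add up to $L$, has at most $\frac12(L+2)(L+1)$ connected components.
\end{enumerate}

The first consequence is a familiar form of propagation of smallness. We write $\Omega_\varrho$ for the open $\varrho$-neighborhood of $\Omega$ in $\CC^d$.

\begin{lemma}\label{l:prop}
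Let $\Omega$ be a convex body and $\varrho>0$. There are $C,\delta_0>0$ with the following property. Let $F$ be holomorphic and bounded by $M$ on $\Omega_\varrho$, and real on $\Omega$. If $\kappa>0$ and $|F|\le\kappa$ on $\Omega$ outside a set of measure at most $\delta\le\delta_0$, then
\[
\norm{F}_\infty\le10\,\kappa\,\max(1,M/\kappa)^{C\delta^{1/(2d)}}.
\]
\end{lemma}

\begin{proof}
We may assume that $M=1$ and $\kappa<1$. After decreasing $\varrho$, every $x\in\Omega$ is the vertex of a cone in $\Omega$ of radius $\varrho/2$ and fixed aperture. A subset of $[0,\infty)$ of length $l$ has measure at least $l^d/d$ with respect to $t^{d-1}\ud t$. By polar coordinates there is therefore a segment $\{x+tv:0\le t\le\varrho/2\}$ in the cone, $|v|=1$, of which the exceptional set occupies a fraction at most $\sigma:=C\delta^{1/d}\le\frac14$.

Let $g$ be the Taylor polynomial of $t\mapsto F(x+tv)$ of degree $k:=\lceil\log_2(1/\kappa)\rceil$. By Cauchy's estimates it differs from this function by at most $2^{-k}\le\kappa$ on $[0,\varrho/2]$. Now (P2) gives $|F(x)|=|g(0)|\le2\kappa e^{3k\sqrt\sigma}\le10\kappa^{1-5\sqrt\sigma}$.
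\end{proof}

The second consequence says that small sets which move algebraically with one parameter cannot sweep out much volume in two or more dimensions.

\begin{lemma}\label{l:sweep}
Let $d\ge2$, let $Q\subset\RR^d$ be a closed axis-parallel cube of side at most $1$, and let $J$ be a compact interval. Let $g$ be a real polynomial of degree at most $L\ge1$ in $(x,\eps)$, and put $W_\eps:=\{x\in Q:g(x,\eps)\le0\}$. Suppose that each $W_\eps$, $\eps\in J$, is covered by $k$ sets of diameter at most $\sigma\le1$. Then $|\bigcup_{\eps\in J}W_\eps|\le CL^2k\sigma$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may fix all but two coordinates and assume that $d=2$. Consider a square grid of spacing $2\sigma$. At most $C/\sigma$ of its lines meet $Q$. For such a line $l$ let $E_l:=\{\eps\in J:W_\eps\cap l\ne\emptyset\}$. This is the projection of a compact planar set to which (P4) applies. Hence it is a union of at most $CL^2$ compact intervals. Moreover, each $\eps$ belongs to $E_l$ for at most $k$ horizontal and $k$ vertical lines.

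If the crossing point of $l$ and $l'$ lies in some $W_\eps$, then $E_l$ meets $E_{l'}$. In that case an endpoint of an interval of one of these two sets belongs to the other. There are at most $CL^2/\sigma$ endpoints in all, and each accounts for at most $k$ crossing points. So at most $CL^2k/\sigma$ grid points lie in $\bigcup_\eps W_\eps$. We integrate this bound over all shifts of the grid by vectors in $[0,2\sigma)^2$.
\end{proof}

\section{Leave-One-Out Errors Connected to the True Error}\label{s:main}

\subsection{Exchange Inequalities}

In this subsection $K$ is an arbitrary conditionally positive definite kernel and $f$ is an arbitrary function.

\begin{lemma}\label{l:exchange}
Let $X,X'$ be finite sets such that $Y:=X\cap X'$ is unisolvent. Put $V:=X\setminus Y$ and $V':=X'\setminus Y$.
\begin{enumerate}
\item[(a)] If $V=\{v\}$ and $V'=\{u\}$, then
\[
\min\big(|r_X(u)|,|r_{X'}(v)|\big)\le|r_Y(u)|+|r_Y(v)|.
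\]
\item[(b)] Suppose that $V$ and $V'$ have at most $\ell$ points each, and that all leave-one-out errors of $X$ and of $X'$ are bounded by $t$. Suppose also that the numbers
\[
P_W(u),\qquad u\in V\cup V',\quad Y\subset W\subset(X\cup X')\setminus u,
\]
are all within a factor $\Lambda\ge1$ of each other. Then $|r_X(x)|\le2\ell^2\Lambda^3t$ for every $x\in V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may assume that $P_Y(u)\le P_Y(v)$. Lemma~\ref{l:basic}(a) gives $r_X(u)=r_Y(u)-\beta r_Y(v)$ with $|\beta|\le P_Y(u)/P_Y(v)\le1$.

(b) Lemma~\ref{l:basic}(b), applied to $X$ and to $X'$, shows that $|r_Y|\le\ell\Lambda^2t$ on $V\cup V'$. Lemma~\ref{l:basic}(c) then yields $|r_X(x)|\le(1+\ell\Lambda)\ell\Lambda^2t$.
\end{proof}

In part (a), $r_Y(v)$ is a leave-one-out error of $X$ and $r_Y(u)$ is one of $X'$. This observation leads to a guarantee that needs no stability.

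\begin{theorem}\label{t:general}
Let $K$ and $f$ be measurable. Let $x_0,\dots,x_N$ be exchangeable random points which almost surely are distinct and such that any $N-1$ of them are unisolvent. Put $X:=\{x_1,\dots,x_N\}$. Then, for $t,\kappa>0$ and $1\le p<\infty$,
\begin{align}
\PP\big(\CV_\infty\le t,\ |r_X(x_0)|>2t\big)&\le\frac1{N+1},\label{e:gen1}\\
\PP\big(\CV_p\le t,\ |r_X(x_0)|>\kappa\big)&\le\frac1{N+1}+\Big(\frac{2t}\kappa\Big)^p.\label{e:gen2}
\end{align}
If Rippa's rule chooses among $M$ such kernels, then the same bounds, multiplied by $M$, hold for the score and the error of the selected kernel.
\end{theorem}

\begin{proof}
Let $Z:=\{x_0,\dots,x_N\}$. Let $T$ be the set of all $u\in Z$ for which the score of $Z\setminus u$ is at most $t$ and $|r_{Z\setminus u}(u)|>\kappa$. By exchangeability the probability in question is $\mathbb E(\#T)/(N+1)$.

For distinct $u,v\in T$ and $Y:=Z\setminus\{u,v\}$, Lemma~\ref{l:exchange}(a) gives $\kappa<|r_Y(u)|+|r_Y(v)|$. If $p=\infty$ and $\kappa=2t$ this is impossible, so $\#T\le1$. If $p<\infty$, we take $p$th powers and sum over all unordered pairs in $T$ to obtain
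\[
\tfrac12\,\#T(\#T-1)\,\kappa^p\le2^{p-1}\,\#T\,Nt^p .
\]
Thus $\#T\le1+N(2t/\kappa)^p$. The last assertion follows from a union bound.
\end{proof}

\subsection{Analytic Basic Functions and Polynomial Multipliers}

\begin{definition}\label{d:analytic}
We call $\Phi$ an \emph{analytic basic function of order} $m\in\{0,1\}$ if
\[
\Phi(x)=\int_{\RR^d}\big(\cos(\omega\cdot x)-m\big)\,w(|\omega|)\ud\omega,
\]
where $w\ge0$ is nonincreasing on $(0,\infty)$, is not identically zero, and satisfies
\[
\int_{\RR^d}\min(1,|\omega|^2)^m\,e^{a|\omega|}\,w(|\omega|)\ud\omega<\infty\quad\text{for some }a>0.
\]
\end{definition}

Gaussians, inverse multiquadrics and multiquadrics are of this form (see Section~\ref{s:exan}). Such a $\Phi$ extends holomorphically to the tube $|\operatorname{Im}\zeta|<a$, where $|\Phi(\zeta)|\le C(1+|\zeta|^2)$. The kernel $\Phi(\eps(x-y))$ is conditionally positive definite of order $m$, because for admissible $\lambda$
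\begin{equation}\label{e:norm}
\norm{\lambda}^2=\int_{\RR^d}\Big|\sum_j\lambda_je^{i\eps\omega\cdot x_j}\Big|^2w(|\omega|)\ud\omega .
\end{equation}

For the rest of Section~\ref{s:main} we make the following assumptions.
\begin{enumerate}
\item[(A1)] $\Omega\subset\RR^d$, $d\ge2$, is compact and convex with nonempty interior. The $N$ sites in $X$ are independent, and their common law $\mu$ has a density on $\Omega$ that lies between two positive constants.
\item[(A2)] $f$ is real-analytic on a neighborhood of $\Omega$.
\item[(A3)] $\Phi$ is an analytic basic function. The shape parameter ranges over $I_N:=[1/N,\eps_1]$, where $\eps_1>0$ is fixed. For the Gaussian we also allow $I_N:=[1/N,N^{1/(2d)}]$.
\end{enumerate}
We put
\[
n:=N^{1/d},\qquad\vartheta:=\exp(-2n^{1.01}),\qquad\Err(\eps):=\norm{r_X}_\infty,
\]
and usually suppress the dependence on $\eps$. Constants $C,c>0$ depend only on $\Omega,\mu,f,\Phi,\eps_1$ and may change from line to line, and $N$ is assumed to be large. After a translation, $0$ is an interior point of $\Omega$, and $\Omega$ lies in a ball of radius $R\ge1$ about $0$. By (A2) and (A3) we can fix $\varrho>0$ such that $f$ is holomorphic and bounded on $\Omega_\varrho$, and such that $\Phi(\eps(\cdot-x))$ is holomorphic there with
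\begin{equation}\label{e:tube}
|\Phi(\eps(z-x))|\le e^{Cn},\qquad z\in\Omega_\varrho,\quad x\in\Omega,\quad\eps\in I_N.
\end{equation}

The next lemma is our substitute for stability. Here $g\lambda$ denotes the measure $\sum_jg(x_j)\lambda_j\delta_{x_j}$.

\begin{lemma}\label{l:mult}
Let $\eps\in I_N$, and let $\lambda$ be an admissible measure on an $e^{-N}$-separated subset of $\Omega$ with at most $2N$ points. Let $g\in\pi_k$ with $k\le2N$, and let $y\in\Omega$. Then
\begin{align}
|\lambda|_1&\le e^{4N^2}\norm\lambda,\label{e:m1}\\
|\lambda(g)|&\le N^{C(k+1)}\norm g_\infty\norm\lambda,\label{e:m2}\\
\norm{g\lambda-m\lambda(g)\delta_y}&\le N^{C(k+1)}\norm g_\infty\norm\lambda.\label{e:m3}
\end{align}
\end{lemma}

\begin{proof}
Write $g=\sum_\alpha g_\alpha x^\alpha$ and put
\[
F(\omega):=\sum_j\lambda_je^{i\eps\omega\cdot x_j},\qquad
G(\omega):=\sum_j\lambda_jg(x_j)e^{i\eps\omega\cdot x_j}=\sum_\alpha g_\alpha(i\eps)^{-|\alpha|}\partial^\alpha F(\omega).
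\]
By (P1) on a ball inside $\Omega$ we have $\sum_\alpha|g_\alpha|\le N^{C(k+1)}\norm g_\infty$. Let $B_\rho$ be the ball of radius $\rho$ about the origin, and fix $\rho_0\in(0,1]$ with $w(\rho_0)>0$.

Let $\tilde F$ be the Taylor polynomial of $F$ of degree $N^5$ at the origin. On $B_{N^3}$ we have $|\eps\omega\cdot x_j|\le RN^4$. Hence, for $|\alpha|\le2N+1$,
\[
|\partial^\alpha(F-\tilde F)|\le(NR)^{2N+1}(2eR/N)^{N^5/2}|\lambda|_1\le e^{-N^5}|\lambda|_1\quad\text{on }B_{N^3}.
\]
We apply both parts of (P1) to $\tilde F$ and use $\eps^{-1}\le N$. For $\rho_0\le\rho\le N^3$ this gives
\begin{equation}\label{e:ball}
\sup_{B_\rho}\big(|G|+|\nabla G|\big)\le N^{C(k+1)}\norm g_\infty\bigg[\Big(\frac1{|B_\rho|}\int_{B_\rho}|F|^2\Big)^{1/2}+e^{-N^5}|\lambda|_1\bigg].
\end{equation}
For $\rho=\rho_0$ the first term in the bracket is at most $C\norm\lambda$ by \eqref{e:norm}. Note also that $G(0)=\lambda(g)$.

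For each point $x_j$, a product of fewer than $2N$ affine factors gives a polynomial that equals $1$ at $x_j$, vanishes at the other points, and is bounded by $(2Re^N)^{2N}$ on $\Omega$. Using these polynomials in \eqref{e:ball} and summing over $j$, we find $|\lambda|_1\le e^{3N^2}(\norm\lambda+e^{-N^5}|\lambda|_1)$. This proves \eqref{e:m1}. The last term in \eqref{e:ball} is therefore at most $e^{-N^4}\norm\lambda$, and \eqref{e:m2} follows.

The measure in \eqref{e:m3} is admissible, and its squared norm is $\int|G_1|^2w$ with $G_1(\omega):=G(\omega)-mG(0)e^{i\eps\omega\cdot y}$. Let $D$ stand for any quantity of the form $N^{C(k+1)}\norm g_\infty\norm\lambda$. On $B_{\rho_0}$ we have $|G_1(\omega)|\le D|\omega|^m$ by \eqref{e:ball}, since $G_1(0)=0$ if $m=1$. So this ball contributes at most $D^2$. Outside $B_{\rho_0}$ the weight is integrable, and by \eqref{e:m2} it is enough to estimate $\int|G|^2w$ there.

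The region $|\omega|>N^3$ contributes at most $Ce^{-aN^3}\norm g_\infty^2|\lambda|_1^2\le D^2$. On the remaining annulus, $w(|\omega|)$ coincides with
\[
\tilde w(\omega):=\min\big(w(|\omega|),w(\rho_0)\big)\mathbf 1_{B_{N^3}}(\omega)=\int_0^{w(\rho_0)}\mathbf 1_{B_{\rho(\tau)}}(\omega)\ud\tau\quad\text{a.e.},
\]
where $\rho_0\le\rho(\tau)\le N^3$. Here we have used that $w$ is nonincreasing. We square \eqref{e:ball} with $\rho=\rho(\tau)$, multiply by $|B_{\rho(\tau)}|$ and integrate over $\tau$. Since $\int|F|^2\tilde w\le\norm\lambda^2$, the result is $\int|G|^2\tilde w\le D^2$.
\end{proof}

As a consequence, deleting sites costs little if they can be annihilated by a polynomial of low degree. Let $\emptyset\ne Y\subset W$ and $u\notin W$, where $W\cup u\subset\Omega$ is $e^{-N}$-separated and has at most $2N$ points. Suppose that $g\in\pi_k$, $k\le2N$, vanishes on $W\setminus Y$ and that $g(u)=1$. We apply \eqref{e:m3} to $\lambda=\lambda_{W,u}$ with $y\in Y$. The resulting measure competes in the minimization that defines $P_Y(u)$, and therefore
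\begin{equation}\label{e:delete}
P_Y(u)\le N^{C(k+1)}\norm g_\infty P_W(u).
\end{equation}

We also note that the coefficient measure $c$ of an interpolant satisfies $\norm c^2=c(f)\le|c|_1\max|f(x_j)|$. Thus, for any set of sites,
\begin{equation}\label{e:coef}
|\lambda|_1\le\Gamma\norm\lambda\ \text{ for all admissible $\lambda$ on the sites}\quad\Longrightarrow\quad|c|_1\le\Gamma^2\max_j|f(x_j)|.
\end{equation}
If $m=1$, then the constant term is bounded by means of one interpolation condition.

\begin{lemma}\label{l:regular}
With probability at least $1-CN^{-2}$ the set $X$ is $N^{-4}$-separated and the following statements hold.
\begin{enumerate}
\item[(a)] For every $\eps\in I_N$ we have $|r_X|\le N^{Cn}$ on $\Omega_\varrho$ and $\CV_\infty\le N^{Cn}$.
\item[(b)] The functions $\Err$ and $\CV_\infty$ are Lipschitz on $I_N$ with constant $N^{Cn}$.
\item[(c)] Outside a set of $\mu$-measure at most $CN^{-3}$, every $x\in\Omega$ has distance at least $N^{-4}$ from $X$ and satisfies $N^{-Cn}\le P_X(x)\le N^C$ for all $\eps\in I_N$.
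\end{enumerate}
\end{lemma}

\begin{proof}
Separation fails with probability at most $CN^{2-4d}$. Let $k:=\lceil(d!\,N)^{1/d}\rceil\le Cn$, so that $\dim\pi_k>N$. For any set $Y$ of at most $N$ points there is a $g_Y\in\pi_k$ which vanishes on $Y$ and has $\norm{g_Y}_\infty=1$. By (P3), with $C$ large enough,
\begin{equation}\label{e:small}
\mu\{x:|g_Y(x)|<N^{-Cn}\}\le N^{-3}.
\end{equation}
Each site $u$ is independent of $X\setminus u$. So with probability at least $1-N^{-2}$, every $u\in X$ has a polynomial in $\pi_k$ which equals $1$ at $u$, vanishes on $X\setminus u$ and is bounded by $N^{Cn}$. By \eqref{e:m2} we then have $|\lambda|_1\le N^{Cn}\norm\lambda$ for all admissible $\lambda$ on $X$ and all $\eps\in I_N$.

By \eqref{e:coef}, the map from data to coefficients has norm at most $N^{Cn}$, for $X$ and for each $X\setminus u$. Together with \eqref{e:tube} this gives (a). Differentiating the interpolation conditions shows that the $\eps$-derivatives of the coefficients are the coefficients for the data $-\sum_jc_j\,\partial_\eps\Phi(\eps(x_i-x_j))$. These data are bounded by $N^{Cn}$, and (b) follows.

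For (c) let $x$ have distance at least $N^{-4}$ from $X$. Then $|g_X(x)|=|\lambda_{X,x}(g_X)|\le N^{Cn}P_X(x)$ by \eqref{e:m2}, and we use \eqref{e:small}. Finally $P_X(x)\le\norm{\delta_x-m\delta_u}\le N^C$ for any $u\in X$.
\end{proof}

\subsection{An Upper Bound for the True Error}

We will exchange $\ell$ sites at a time. Put
\[
\ell:=\lceil N^{4/5}\rceil,\qquad q:=c\,n^{-9/10},\qquad H:=\exp(n^{19/20}),
\]
where $c$ is so small that any $\ell$ balls of radius $q$ have total $\mu$-measure at most $\frac12N^{-1/10}$.

\begin{lemma}\label{l:peak}
Let $Z\subset\Omega$ be an $N^{-4}$-separated set of $N+\ell$ points, and let $T,T'\subset Z$ be $q$-separated sets of $\ell$ points each. Then
\[
P_{Z\setminus(T\cup T')}(u)\le H\,P_{Z\setminus u}(u),\qquad u\in T\cup T',\quad\eps\in I_N.
\]
\end{lemma}

\begin{proof}
We construct a polynomial which equals $1$ at $u$ and vanishes on $T\setminus u$. At most one point $v$ of $T\setminus u$ has distance less than $q/2$ from $u$. Let $S$ be $T\cup u$ with this point removed, if it exists. Then $S$ is $q/2$-separated. For $z\in S$ put
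\[
g_z(x):=T_k\Big(1+\frac{q^2/4-|x-z|^2}{2R^2}\Big)\Big/\,T_k\Big(1+\frac{q^2}{8R^2}\Big).
\]
Then $g_z(z)=1$ and $\norm{g_z}_\infty=1$. At the other points of $S$ we have $|g_z|\le2(1+q/(2R))^{-k}$, which is at most $1/(2\ell)$ for $k:=\lceil Cq^{-1}\log N\rceil$. The matrix $(g_z(z'))_{z,z'\in S}$ is thus diagonally dominant. Hence a combination of the $g_z$, with coefficients bounded by $2$, equals $1$ at $u$ and vanishes on $S\setminus u$. If $v$ exists, we multiply by the affine function $(x-v)\cdot(u-v)/|u-v|^2$, which is bounded by $2RN^4$.

We do the same for $T'$ and take the product. It has degree at most $Cn^{9/10}\log N$ and is bounded by $N^C$. The factor in \eqref{e:delete} is therefore at most $\exp(Cn^{9/10}\log^2N)\le H$.
\end{proof}

\begin{proposition}\label{p:upper}
With probability at least $1-CN^{-2}$,
\[
\Err(\eps)\le\exp(Cn^{0.985})\big(\CV_\infty(\eps)+\vartheta\big)\quad\text{for all }\eps\in I_N.
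\]
\end{proposition}

\begin{proof}
\emph{Step 1: at most one set of test points is badly predicted.} Fix $\eps\in I_N$ and numbers $t,P_0>0$. For a finite set $X$ define
\[
D_X:=\big\{x\in\Omega:\ \operatorname{dist}(x,X)\ge N^{-4},\ \ P_0\le P_X(x)\le HP_0,\ \ |r_X(x)|>H^{10}t\big\}.
\]
Let $Z\subset\Omega$ be an $N^{-4}$-separated set of $N+\ell$ points. Call a $q$-separated subset $T\subset Z$ of $\ell$ points \emph{marked} if the leave-one-out errors of $Z\setminus T$ are bounded by $t$ and $T\subset D_{Z\setminus T}$. We claim that $Z$ has at most one marked subset.

Suppose that $T\ne T'$ are both marked. Put $X:=Z\setminus T$ and $X':=Z\setminus T'$, so that $Y:=X\cap X'=Z\setminus(T\cup T')$. Let $u\in T\cup T'$. By Lemma~\ref{l:peak} and monotonicity, the values $P_W(u)$ with $Y\subset W\subset Z\setminus u$ are within a factor $H$ of each other. One of them, namely $P_X(u)$ or $P_{X'}(u)$, lies in $[P_0,HP_0]$. Hence all of them lie in $[P_0/H,H^2P_0]$, and Lemma~\ref{l:exchange}(b) applies with $\Lambda=H^3$. At a point $x\in T\setminus T'$ it gives $|r_X(x)|\le2\ell^2H^9t\le H^{10}t$. This contradicts $x\in D_X$.

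\emph{Step 2: an exponential tail bound.} Now let $X$ be the random set of sites. Let $\mathcal B$ be the event that $X$ is $N^{-4}$-separated, that $\CV_\infty(\eps)\le t$, and that $\mu(D_X)\ge N^{-1/10}$. Draw a set $T$ of $\ell$ further independent points, one after another. On $\mathcal B$, each new point lies in $D_X$ and has distance at least $q$ from the earlier ones with conditional probability at least $\frac12N^{-1/10}$. If this happens for all of them, then $Z:=X\cup T$ is $N^{-4}$-separated and $T$ is marked. By Step~1 and exchangeability, the latter event has probability at most $\binom{N+\ell}{\ell}^{-1}\le(\ell/N)^\ell$. Consequently
\begin{equation}\label{e:tail}
\PP(\mathcal B)\le\big(2\ell N^{-9/10}\big)^\ell\le\exp(-N^{4/5}).
\end{equation}

\emph{Step 3: all shape parameters.} Let $\mathcal E\subset I_N$ be a grid such that every point of $I_N$ is within $\vartheta^2$ of $\mathcal E$. Since $d\ge2$, it needs at most $\exp(5N^{0.505})$ points. We use \eqref{e:tail} for all $\eps\in\mathcal E$, all $t=2^i\vartheta$ with $0\le i\le N$, and all $P_0=H^j$ with $|j|\le Cn^{1/20}\log N$. With probability at least $1-CN^{-2}$, none of these events $\mathcal B$ occurs and the conclusions of Lemma~\ref{l:regular} hold. We work on this event.

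Let $\eps\in\mathcal E$. By Lemma~\ref{l:regular}(a), one of our thresholds satisfies $\CV_\infty(\eps)\le t\le2\CV_\infty(\eps)+\vartheta$. By Lemma~\ref{l:regular}(c), our intervals $[P_0,HP_0]$ cover the values of $P_X$ outside a set of measure $CN^{-3}$. Therefore $|r_X|\le H^{10}t$ outside a set of measure at most
\[
\delta:=CN^{-1/20},
\]
because $n^{1/20}N^{-1/10}\log N\le N^{-1/20}$. We have $\delta^{1/(2d)}=Cn^{-1/40}$, so Lemma~\ref{l:prop} gives
\[
\Err(\eps)\le10H^{10}t\,\big(N^{Cn}/\vartheta\big)^{Cn^{-1/40}}\le\exp(Cn^{0.985})\,t.
\]
Finally, by Lemma~\ref{l:regular}(b), passing from any $\eps\in I_N$ to the nearest point of $\mathcal E$ changes $\Err$ and $\CV_\infty$ by at most $N^{Cn}\vartheta^2\le\vartheta$.
\end{proof}

\subsection{A Lower Bound for the True Error}

We must also exclude that a very good shape parameter has a poor score. This would mean that the accuracy depends on one particular site, as in Example~\ref{x:fixed}. We show that a random site is unlikely to be so important for any value of $\eps$.

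\begin{proposition}\label{p:lower}
There is a constant $A$ such that, with probability at least $1-CN^{-2}$,
\[
\CV_\infty(\eps)\le N^A\big(\Err(\eps)+2\vartheta\big)\quad\text{for all }\eps\in I_N.
\]
\end{proposition}

\begin{proof}
Put $\theta:=N^{-A}$, where $A$ will be chosen at the end. The constants $C$ in Steps~1--3 do not depend on $A$. Fix an $N^{-4}$-separated set $Y\subset\Omega$ of $N-1$ points, and call $(x,\eps)\in(\Omega\setminus Y)\times I_N$ \emph{exceptional} if
\[
\norm{r_{Y\cup x}}_\infty+2\vartheta\le\theta\,|r_Y(x)|.
\]
It is enough to show that the points $x$ which occur in exceptional pairs have $\mu$-measure at most $CN^{-3}$. Indeed, we then condition on $Y=X\setminus u$ and sum over the $N$ sites $u$.

Divide $\RR^d$ into cubes of side $N^{-6}$. Discard those which are not contained in $\Omega$ or which come within $N^{-4}$ of $Y$. They cover a part of $\Omega$ of measure at most $CN^{-6}$. Divide $I_N$ into intervals of length at most $N^{-6}$. This leaves at most $N^C$ boxes $Q\times J$, and we fix one of them.

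\emph{Step 1: a polynomial description.} Let $\Delta_Y$ and $\Delta_{Y\cup x}$ be the determinants of the two interpolation systems. Up to sign they are Gram determinants, of the measures $\delta_y$ if $m=0$, and of the differences $\delta_y-\delta_{y_1}$, $y\neq y_1$, if $m=1$. By \eqref{e:m1} they have modulus at least $e^{-8N^3}$ on $Q\times J$. Put
\[
\Psi(x,\eps):=\Delta_Y^2\,\Delta_{Y\cup x}^2\Big(\int_\Omega r_{Y\cup x}^2\ud\mu+\vartheta^2-\theta^2r_Y(x)^2\Big).
\]
By Cramer's rule, $\Delta_{Y\cup x}\,r_{Y\cup x}(z)$ for $z\in\Omega$, and $\Delta_Y\,r_Y(x)$, are determinants of size at most $N+2$. Their entries are holomorphic in $(x,\eps)$ and bounded by $N^C$ on the polydisc of radius $2N^{-6}$ about the center of the box. Hence $\Psi$ is holomorphic and bounded by $e^{N^2}$ there. Its Taylor polynomial $g$ of degree $N^4$ is real, and on $Q\times J$ it satisfies
\[
|\Psi-g|\le e^{N^2}4^{-N^4}\le\tfrac12\vartheta^2\Delta_Y^2\Delta_{Y\cup x}^2 .
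\]
Let $W_\eps:=\{x\in Q:g(x,\eps)\le0\}$. Every exceptional pair in the box has $x\in W_\eps$. Conversely, every $x\in W_\eps$ satisfies
\begin{equation}\label{e:L2}
\kappa:=\norm{r_{Y\cup x}}_{L_2(\mu)}+\vartheta\le3\theta\,|r_Y(x)|.
\end{equation}

\emph{Step 2: passage to the maximum norm.} By \eqref{e:tube}, \eqref{e:m1} and \eqref{e:coef}, we have $|r_{Y\cup x}|\le e^{9N^2}$ on $\Omega_\varrho$. By Chebyshev's inequality, $|r_{Y\cup x}|\le N^{3d}\kappa$ outside a set of measure $CN^{-6d}$. The exponent in Lemma~\ref{l:prop} is then $CN^{-3}$, and we obtain $\norm{r_{Y\cup x}}_\infty\le CN^{3d}\kappa$. With \eqref{e:L2} this gives
\begin{equation}\label{e:essential}
r_Y(x)\ne0\quad\text{and}\quad\norm{r_{Y\cup x}}_\infty\le\theta_1|r_Y(x)|,\qquad x\in W_\eps,
\end{equation}
where $\theta_1:=CN^{3d}\theta$. We take $A>3d$, so that $\theta_1<1$.

\emph{Step 3: the sets $W_\eps$ are small.} On $Q$ we have $e^{-4N^2}\le P_Y\le N^C$, the lower bound coming from \eqref{e:m1}. So $W_\eps$ splits into at most $7N^2$ classes, on each of which $P_Y$ varies by at most a factor $2$. Let $x\ne x'$ belong to the same class, and put
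\[
\beta:=\frac{\langle\lambda_{Y,x},\lambda_{Y,x'}\rangle}{P_Y(x)^2},\qquad
\beta':=\frac{\langle\lambda_{Y,x},\lambda_{Y,x'}\rangle}{P_Y(x')^2}.
\]
Then $|\beta|,|\beta'|\le2$. Lemma~\ref{l:basic}(a) and \eqref{e:essential} give
\[
\Big|\frac{r_Y(x')}{r_Y(x)}-\beta\Big|\le\theta_1,\qquad\Big|\frac{r_Y(x)}{r_Y(x')}-\beta'\Big|\le\theta_1 .
\]
The two quotients have product $1$, so $1-\beta\beta'\le5\theta_1$. By Lemma~\ref{l:basic}(a) again,
\[
P_{Y\cup x}(x')^2=(1-\beta\beta')P_Y(x')^2\le5\theta_1P_Y(x')^2 .
\]
On the other hand, if $|x-x'|\ge e^{-N}$, then we can apply \eqref{e:delete} with an affine function that vanishes at $x$ and equals $1$ at $x'$. This gives $P_Y(x')\le N^C|x-x'|^{-1}P_{Y\cup x}(x')$. Thus each class has diameter at most $\sigma:=N^C\sqrt\theta$.

For large $A$ we have $\sigma\le1$. Lemma~\ref{l:sweep} shows that $\bigcup_{\eps\in J}W_\eps$ has measure at most $CN^{10}\sigma$. Summing over all boxes, we get the bound $N^{C-A/2}$. This is at most $N^{-3}$ once $A$ is large enough.
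\end{proof}

\subsection{Optimality of the Selected Shape Parameter}

The two propositions together yield our main theorem. Minimizers of the score exist because $\CV_p$ is continuous on $I_N$.

\begin{theorem}\label{t:main}
Assume (A1)--(A3), and let $n=N^{1/d}$. There are constants $A$ and $C$ such that, with probability at least $1-CN^{-2}$, the following holds for every $1\le p\le\infty$. For all $\eps\in I_N$,
\begin{equation}\label{e:twosided}
N^{-A}\,\CV_p(\eps)-e^{-n^{1.01}}\le\Err(\eps)\le e^{n^{0.99}}\,\CV_p(\eps)+e^{-n^{1.01}},
\end{equation}
and every minimizer $\hat\eps$ of $\CV_p$ on $I_N$ satisfies
\begin{equation}\label{e:oracle}
\Err(\hat\eps)\le e^{n^{0.99}}\min_{\eps\in I_N}\Err(\eps)+e^{-n^{1.01}}.
\end{equation}
Moreover, let the sites be the first $N$ terms of one independent sequence, and let $a_N$ satisfy $a_N/n^{0.99}\to\infty$ and $a_N/n^{1.01}\to0$. Then almost surely the two sequences
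\[
a_N^{-1}\log\Err(\hat\eps)\qquad\text{and}\qquad a_N^{-1}\log\min_{\eps\in I_N}\Err(\eps)
\]
have the same upper limit and the same lower limit in $[-\infty,\infty]$.
\end{theorem}

\begin{proof}
We work on the events of Propositions~\ref{p:upper} and~\ref{p:lower}. Small $N$ are absorbed by the constant $C$. Since $\CV_p\le\CV_\infty\le N\,\CV_p$, the two propositions give \eqref{e:twosided}. For every $\eps\in I_N$ we also have
\[
\CV_\infty(\hat\eps)\le N\,\CV_p(\hat\eps)\le N\,\CV_p(\eps)\le N^{A+1}\big(\Err(\eps)+2\vartheta\big).
\]
Inserting this into Proposition~\ref{p:upper} proves \eqref{e:oracle}. By the Borel--Cantelli lemma, \eqref{e:oracle} holds almost surely for all large $N$. Together with $\Err(\hat\eps)\ge\min_\eps\Err(\eps)$, this gives the last assertion.
\end{proof}

\begin{remark}
The estimate \eqref{e:twosided} can be applied to finitely many basic functions at once. So \eqref{e:oracle} remains true when the rule chooses both the basic function, from a fixed finite list, and its shape parameter. Note also that \eqref{e:twosided} holds when the interpolants diverge. In that case exponential growth of the error can be read off from the score.
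\end{remark}

\section{Examples}\label{s:examples}

\subsection{Analytic Kernels}\label{s:exan}

\begin{example}[Gaussians]
The function $e^{-\tau|x|^2}$ has the radially decreasing spectral density $\gamma_\tau(\omega):=(4\pi\tau)^{-d/2}e^{-|\omega|^2/(4\tau)}$, and $\int e^{a|\omega|}\gamma_\tau\le2^de^{da^2\tau}$. So $\Phi(x)=e^{-|x|^2}$ satisfies Definition~\ref{d:analytic} with $m=0$. The native spaces of its dilates are the generalized Sobolev spaces of infinite order described in \cite{FY11}.

Let $\Omega$ be a cube, and suppose that $f$ belongs to the native space of one fixed dilate. By \cite[Theorem~11.22]{Wen05} this dilate has error at most $Ce^{-c/h}$, where $h$ is the fill distance. Almost surely $h\le C(\log N)^{1/d}/n$ for all large $N$. Hence
\[
E_N:=\max\Big(\min_{\eps\in I_N}\Err(\eps),\ e^{-n^{1.01}}\Big)\le\exp\big(-cn(\log N)^{-1/d}\big),
\]
and \eqref{e:oracle} becomes
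\[
\Err(\hat\eps)\le E_N^{\,1-o(1)}\qquad\text{almost surely}.
\]
In other words, Rippa's rule delivers asymptotically as many correct digits as the best shape parameter, up to a precision of $e^{-n^{1.01}}$.
\end{example}

\begin{example}[Multiquadrics and Inverse Multiquadrics]
We have
\begin{align*}
(1+|x|^2)^{-b}&=\frac1{\Gamma(b)}\int_0^\infty e^{-\tau|x|^2}\,\tau^{b-1}e^{-\tau}\ud\tau, &&b>0,\\
1-(1+|x|^2)^{b}&=\frac b{\Gamma(1-b)}\int_0^\infty\big(e^{-\tau|x|^2}-1\big)\tau^{-b-1}e^{-\tau}\ud\tau, &&0<b<1 .
\end{align*}
The spectral densities are positive mixtures of the $\gamma_\tau$ and hence radially decreasing. The integrability condition holds when $da^2<1$. In the second case we also use that $\int|\omega|^2e^{a|\omega|}\gamma_\tau\le C\tau$ for $\tau\le1$. Thus Theorem~\ref{t:main} covers all inverse multiquadrics ($m=0$), and it covers the multiquadrics with the usual added constant ($m=1$). The conclusion of the preceding example holds for these kernels as well, provided that the fixed dilate has $\eps\le\eps_1$.
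\end{example}

\subsection{General Kernels}

\begin{example}[Green Kernels and Rough Functions]
Take any list of $M$ conditionally positive definite kernels, for instance the Mat\'ern functions, polyharmonic splines and tension splines of \cite{FY11} with various orders and scales. Let $f$ be measurable, and let the sites be independent with an absolutely continuous law $\mu$ and so numerous that Theorem~\ref{t:general} applies. Let $\mathcal R$ be the smallest root mean square error in $L_2(\mu)$ that a kernel from the list achieves with $N-1$ sites, and assume that $0<\mathcal R<\infty$.

For that kernel $\mathbb E\,\CV_2^2=\mathcal R^2$. So for $b\ge1$ the minimal score exceeds $t:=b\mathcal R$ with probability at most $b^{-2}$. By \eqref{e:gen2} with $p=2$, the interpolant selected by Rippa's rule satisfies
\[
\PP\big(|r_X(x_0)|>2b^2\sqrt M\,\mathcal R\big)\le\frac2{b^2}+\frac M{N+1}
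\]
at an independent point $x_0$ with law $\mu$. For a fixed list the rule thus attains the best order of convergence at a random point, whatever the smoothness of $f$.
\end{example}

In the last two examples, $x_0,\dots,x_N$ is a random ordering of a fixed set $Z$ of $N+1$ points. We take $f\equiv1$ and $m=0$, and $\eta>0$ is small.

\begin{example}[The Factor Two]
Let $K(x,y):=\delta_{xy}-(N+1+\eta)^{-1}$, which is positive definite on $Z$. Interpolation at $k$ sites has the error $(N+1+\eta)/(N+1+\eta-k)$ at every other point. Hence $|r_X(x_0)|=\frac{2+\eta}{1+\eta}\CV_\infty$ with certainty. The factor $2$ in \eqref{e:gen1} therefore cannot be reduced.
\end{example}

\begin{example}[Too Many Candidates]\label{x:many}
Choose distinct points $z_1,\dots,z_M\in Z$ and numbers $0<t<1$ and $\kappa>2t$. Let
\[
K_0(x,y):=1+\frac{(N-1)t}{1-t}\,\delta_{xy},\qquad K_i(x,y):=g_i(x)g_i(y)+\eta\,\delta_{xy},\quad1\le i\le M,
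\]
where $g_i(z_i):=1+\kappa$ and $g_i:=1$ elsewhere. The kernel $K_0$ always has $\CV_\infty=t$, and its true error is smaller than $t$. As $\eta\to0$, interpolation with $K_i$ from sites other than $z_i$ predicts $g_i$. So if $x_0=z_i$, then $K_i$ has a score near $0$ and an error near $\kappa$, while the other $K_j$, $j\ge1$, have scores at least $\kappa-o(1)$.

With probability at least $M/(N+1)$ the rule therefore commits an arbitrarily large error, although a good kernel is available. The dependence on the number of candidates in Theorem~\ref{t:general} is thus sharp, and no result for a continuum can follow from positive definiteness and exchangeability alone.
\end{example}

\section{Extensions and Future Works}

We have shown that leave-one-out cross validation solves the problem of the best scale for the classical analytic kernels, in the sense that it attains the optimal exponential rate in the maximum norm. We have also shown that it is reliable at a random point for every kernel. Several questions remain open.

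The lower bound in \eqref{e:twosided} loses only a power of $N$, while the upper bound loses $e^{n^{0.99}}$. We expect that a power of $N$ suffices there as well. Our proof does not give this, and its constants are far too large to say anything about a particular small data set. All statements refer to exact arithmetic, so for very flat kernels the scores have to be evaluated by a stable algorithm.

The assumption $d\ge2$ is used in Lemma~\ref{l:sweep} and in the size of the grid $\mathcal E$. For $d=1$ we only have Theorem~\ref{t:general}. For anisotropic families with several shape parameters one would need a version of Lemma~\ref{l:sweep} in which the number of parameters is compared with the dimension.

Finally, Example~\ref{x:fixed} rules out a theorem for all functions on a fixed design. It would be interesting to know how little randomness is enough, for instance whether a random shift of a lattice or of a low-discrepancy set already yields \eqref{e:oracle}.

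\end{document}
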